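\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\hyp}[1]{\textup{(\textbf{H}$#1$)}}
\newcommand{\pt}[1]{\textup{\textbf{(#1)}}}

\begin{document}
\begin{center}
{\Large\bf Necessary and sufficient conditions for positive solutions to logistic type equations with harvesting}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}
We determine when the equation $-\Delta u=\lambda au-bg(u)-\mu h$ has positive solutions for all small $\mu\ge0$, in an arbitrary domain of $\R^N$, $N\ge3$, with no restriction on the growth or on the zero set of $b$. If $g$ is comparable to a convex function, the answer is given by a single linear problem. For convex $g$ this problem also gives the maximal harvesting rate up to universal constants, which are optimal. For general $g$ we show that no linear criterion exists. In $\R^N$ and in bounded domains we obtain explicit sharp conditions on $b$ and $h$, which extend the existence theorems of Gir\~ao and Tehrani.

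\section{Introduction}

This paper is concerned with the {\em positive} solutions of
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
-\Delta u=\lambda au-bg(u)-\mu h&\mbox{in }\Omega,\\
u=0&\mbox{on }\partial\Omega,
\end{array}\right.
\end{equation}
where $\Omega$ is a connected open subset of $\R^N$, $N\ge3$, possibly the whole space. All coefficients and parameters are nonnegative, and
\begin{equation}\label{suplin}
\lim_{s\to0}\frac{g(s)}s=0,\qquad\lim_{s\to\infty}\frac{g(s)}s=\infty .
\end{equation}
Solutions describe equilibria of a diffusing population with growth rate $\lambda a$ and crowding coefficient $b$, from which a fixed yield $\mu h$ is removed. We call $h$ {\em sustainable} if (\ref{eq}) has a positive solution for some $\mu>0$. The difficulty is that harvesting continues where the density is small, that is, near $\partial\Omega$ and near infinity, and a large $b$ lowers the density there further.

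Oruganti, Shi and Shivaji \cite{OSS} studied the problem in bounded domains, and Costa, Dr\'abek and Tehrani \cite{CDT} studied it in $\R^N$ with $b=a$. The work closest to ours is that of Gir\~ao and Tehrani \cite{GiT}. Put
$$d(x)=(1+|x|^2)^{-(N-2)/2}.$$
Their main result \cite[Theorem 5.1]{GiT} gives, for $\Omega=\R^N$, $\lambda$ in an interval $(\lambda_1,\lambda_*)$ and small $\mu$, a solution with $u\ge cd$. It assumes that $a>0$, that the zero set of $b$ is null or has Lipschitz boundary, that $g(s)=O(s^{1+\beta})$ at zero, and that
\begin{equation}\label{old}
b\le Cad^{-\beta},\qquad h\in L^1\cap L^q,\qquad
\sup_{R>0}R^{N-N/q}|h|_{L^q(|x|>R)}<\infty
\end{equation}
for some $q>N/2$, with $h$ also integrable to a power above $N$. They allow any locally bounded $b/a$ if $h\le Ca$ has compact support, and in bounded domains they allow $b\le Ca\,\delta^{-\beta}$, where $\delta={\rm dist}(\cdot,\partial\Omega)$. Later work treats the exterior of a ball \cite{J} and, for $g(s)=s^2$, large $\mu$ and $\lambda$ slightly above $\lambda_*$ \cite{ST,T}. In periodic or bounded environments, Roques and Chekroun \cite{RC} estimate the critical yield by means of a principal eigenfunction. We know of no earlier characterization of the sustainable $h$ for (\ref{eq}).

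Our main results, Theorems \ref{convex} and \ref{main}, give such a characterization for every domain and every locally bounded $b$. Suppose $g$ is convex, let $u_0$ be the largest solution without harvesting, and let $z$ be the minimal nonnegative solution of
$$-\Delta z-\lambda az+b\,\frac{g(u_0)-g(u_0/2)}{u_0/2}\,z=h .$$
Then $h$ is sustainable if and only if $M=\sup z/u_0$ is finite, and the maximal harvesting rate $\mu^*$ satisfies
$$\frac1{2M}\le\mu^*\le\frac2M .$$
Both constants are best possible. We also give an exact variational formula for $\mu^*$. The criterion extends to every $g$ comparable to a convex function, monotone or not. It cannot be extended to all $g$ satisfying (\ref{suplin}), because the sum of two sustainable distributions may then fail to be sustainable.

We next find the sharp form of (\ref{old}). Let $\KK$ be the class of nonnegative functions whose Newtonian potential is bounded by a multiple of $d$. We show that (\ref{old}) can be replaced by
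$$bd^{1+\beta}+h\le Cad+f\quad\mbox{for some }f\in\KK .$$
If $ad\in\KK$ and $g$ is comparable to $s^{1+\beta}$, this condition is also necessary for the conclusion of \cite[Theorem 5.1]{GiT}. For larger $b$ the solutions decay faster than $d$, and we again describe the sustainable $h$ explicitly. In a bounded domain, with $h\in L^q$ and $q>N$, we raise the admissible blow-up exponent of $b$ from $\beta$ to its optimal value $2+\beta(2-N/q)$. The explicit {\em necessary} conditions in $\R^N$ require some decay of $a$. The sufficient conditions and the general criterion do not.

The form of our criterion is inspired by results of Brezis and Cabr\'e \cite{BC} and of Kalton and Verbitsky \cite{KV} for equations with a superlinear source. The formula for $\mu^*$ follows the duality idea of Baras and Pierre \cite{BP}. Conditions like $h\in\KK$ have been used as sufficient conditions in semipositone problems in \cite{AO,AHS}.

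Section \ref{setup} contains the hypotheses. In Section \ref{maximal} we construct maximal solutions, and in Section \ref{linear} we prove the general criterion. Sections \ref{whole} and \ref{fast} treat $\R^N$, and Section \ref{bounded} treats bounded domains. The counterexample for general $g$ is in Section \ref{limits}. Auxiliary proofs are collected in the Appendix.

We write $\HH=\DD^{1,2}(\Omega)$ for the completion of $\DD(\Omega)=C_c^\infty(\Omega)$ in the norm $\|u\|=(\int|\nabla u|^2)^{1/2}$, and extend its elements by zero. Integrals are over $\Omega$ unless otherwise indicated, $2^*=2N/(N-2)$, and $\Gamma$ is the fundamental solution of $-\Delta$. The letters $c$ and $C$ denote positive constants, and $f_1\asymp f_2$ means $cf_1\le f_2\le Cf_1$. Throughout, $\beta>0$ and $p=1+\beta$.

\section{The setup}\label{setup}

The following four hypotheses are in force in the whole paper.
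\begin{enumerate}
\item[\hyp a] $a\in L^{N/2}(\Omega)\cap L^\infty(\Omega)$, $a\ge0$ and $a\not\equiv0$.
\item[\hyp g] $g:[0,\infty)\to[0,\infty)$ is continuous and satisfies (\ref{suplin}).
\item[\hyp b] $b\in L^\infty_\loc(\Omega)$, $b\ge0$ and $b\not\equiv0$.
\item[\hyp h] $h\in L^q_\loc(\Omega)$ for some $q\in(N/2,\infty)$, $h\ge0$ and $h\not\equiv0$.
\end{enumerate}
By \hyp a, the map $v\mapsto\int av^2$ is weakly sequentially continuous on $\HH$. With $\inf\emptyset=\infty$, set
\begin{align*}
\lambda_1&=\inf\Big\{\|v\|^2:v\in\HH,\ \int av^2=1\Big\},\\
\lambda_*&=\inf\Big\{\|v\|^2:v\in\HH,\ \int av^2=1,\ bv=0\mbox{ a.e.}\Big\}.
\end{align*}
Under the assumptions of \cite{GiT} on the zero set of $b$, these are the numbers defined there. Our last hypothesis is
\begin{enumerate}
\item[\hyp\lambda] $\lambda_1<\lambda<\lambda_*$.
\end{enumerate}

Let $f_\mu(x,s)=\lambda a(x)s-b(x)g(s)-\mu h(x)$, where $\mu\ge0$. A {\em subsolution} is a {\em nonnegative} $u\in\HH$ such that $bg(u)\in L^1_\loc(\Omega)$ and
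\begin{equation}\label{weak}
\int\nabla u\cdot\nabla v\le\int f_\mu(\cdot,u)v\qquad\mbox{for all }0\le v\in\DD(\Omega).
\end{equation}
It is a {\em solution} if equality holds. We need a version of Kato's inequality and two facts about subsolutions.

\begin{Lem}\label{kato}
Let $D\subset D'\subset\R^N$ be open, $u,w\in\DD^{1,2}(\R^N)$ and $F_1,F_2\in L_\loc^{2N/(N+2)}(D')$. Suppose $-\Delta u\le F_1$ in $D'$, $-\Delta w\le F_2$ in $D$, and $(w-u)^+\in\DD^{1,2}(D)$. Then
$$-\Delta\max\{u,w\}\le F_1\chi_{\{w\le u\}}+F_2\chi_{\{w>u\}}\quad\mbox{in }D'.$$
\end{Lem}

\begin{Lem}\label{basic}
\pt i Every subsolution satisfies $\sup u\le C\|u\|$, with $C$ depending only on $N$ and $\lambda|a|_{L^\infty}$, and $u(x)\to0$ as $|x|\to\infty$. Inequality\/ {\rm(\ref{weak})}, or the equality in the case of a solution, holds for all $0\le v\in\HH$, each term being integrable.

\pt{ii} Suppose $u$ is measurable, $0\le u\le w$ for some bounded $w\in\HH$, and $-\Delta u\le f_\mu(\cdot,u)$ in the sense of distributions. Then $u\in\HH$, so $u$ is a subsolution.
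\end{Lem}

By elliptic regularity, solutions belong to $W^{2,q}_\loc(\Omega)$ and are continuous. They belong to $C^{1,\alpha}_\loc(\Omega)$ if $q>N$ or $\mu=0$. ``Positive'' will mean positive at every point of $\Omega$.

The next proposition shows that \hyp\lambda{} is necessary if positive solutions are to exist for all small $\mu\ge0$.

\begin{Prop}\label{range}
\pt i If $h$ is sustainable, then $\lambda>\lambda_1$.

\pt{ii} If $u$ is a positive solution for $\mu=0$, then $\lambda<\lambda_*$ and
\begin{equation}\label{picone}
\|v\|^2+\int\Big(b\,\frac{g(u)}u-\lambda a\Big)v^2\ge\int u^2\Big|\nabla\frac vu\Big|^2\qquad\mbox{for all }v\in\HH .
\end{equation}
\end{Prop}

These three statements are proved in the Appendix.

\section{The maximal solution}\label{maximal}

\begin{Thm}\label{max}
Assume \hyp\lambda.
\begin{enumerate}
\item[\pt i] The values of $\mu$ for which a subsolution exists form a compact interval $[0,\bar\mu]$, possibly reduced to a point. For each of them there is a largest subsolution $u_\mu$. It is a solution, and it is nonincreasing in $\mu$.
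\item[\pt{ii}] The function $u_0$ is positive. Every $h$ with compact support in $\Omega$ is sustainable.
\end{enumerate}
\end{Thm}

\begin{proof}
\pt i We first show that the subsolutions are bounded in $\HH$, uniformly in $\mu$. The argument is that of \cite[Lemma 5.3]{GiT}, which goes back to Du and Ma \cite{DM}. Suppose $u_n$ are subsolutions with $\|u_n\|\to\infty$. Testing with $u_n$ gives
$$\|u_n\|^2+\int bg(u_n)u_n\le\lambda c_n^2,\qquad c_n^2:=\int au_n^2 .$$
So $c_n\to\infty$ and, along a subsequence, $u_n/c_n\to v$ weakly in $\HH$ and a.e., with $\int av^2=1$ and $\|v\|^2\le\lambda$. Where $v>0$ we have $g(u_n)u_n/c_n^2\to\infty$. By Fatou's lemma $bv=0$ a.e. Hence $\lambda_*\le\lambda$, a contradiction. By Lemma \ref{basic}, all subsolutions are therefore bounded above by one constant $K$.

Fix $\mu$ for which the set $\mathcal S$ of subsolutions is nonempty. By Lemma \ref{kato}, $\mathcal S$ contains the maximum of any two of its elements. By the bounds just proved it is closed under monotone limits. Choose a positive $\varrho\in L^1(\Omega)$. An increasing maximizing sequence yields $u\in\mathcal S$ that maximizes $\int\varrho u$. For $w\in\mathcal S$ we have $\int\varrho\max\{u,w\}\le\int\varrho u$, so $w\le u$.

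To see that $u$ is a solution, take a ball $B\Subset\Omega$ of radius $r$. Set
$$\tilde f(x,s)=f_\mu\big(x,\max\{u(x),\min\{s,K+1\}\}\big).$$
Since $|\tilde f|\le C+\mu h$ in $B$, direct minimization gives $w\in u+H^1_0(B)$ with $-\Delta w=\tilde f(\cdot,w)$ in $B$. Testing with $(u-w)^+$ shows that $w\ge u$. Moreover $-\Delta w\le\lambda|a|_{L^\infty}(K+1)$ in $B$, so
$$w\le K+\lambda|a|_{L^\infty}(K+1)\frac{r^2}{2N}\le K+1$$
if $r$ is small. Then $-\Delta w=f_\mu(\cdot,w)$ in $B$. Lemma \ref{kato} gives $w\in\mathcal S$, hence $w=u$. Thus $u_\mu:=u$ is a solution.

Zero is a subsolution for $\mu=0$, and a subsolution for $\mu$ is one for all smaller values. So the admissible $\mu$ form an interval, on which $u_\mu$ is nonincreasing. Using a fixed $v$ with $\int hv>0$ in (\ref{weak}) shows that the interval is bounded. A monotone limit shows that it is closed.

\pt{ii} Let $h$ have compact support. Choose $\varphi\in\DD(\Omega)$ with $\|\varphi\|^2<\lambda\int a\varphi^2$, and a smooth connected open set $D\Subset\Omega$ containing the supports of $\varphi$ and $h$. For small $\tau>0$, the first Dirichlet eigenvalue $-\sigma$ of $-\Delta-\lambda a+\tau h$ in $D$ is negative. As $q>N/2$, the first eigenfunction $\phi$ is bounded, continuous and positive in $D$. Fix $\eps>0$ so small that $bg(\eps\phi)\le\sigma\eps\phi$ in $D$, and let $\mu=\tau\eps\min_{{\rm supp}\,h}\phi>0$. Then
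$$-\Delta(\eps\phi)=\lambda a\eps\phi-\sigma\eps\phi-\tau\eps\phi h\le f_\mu(\cdot,\eps\phi)\quad\mbox{in }D.$$
Since $f_\mu(\cdot,0)=0$ outside $D$, Lemma \ref{kato} with $u=F_1=0$ shows that $\eps\phi$ is a subsolution. Hence $u_\mu>0$ in $D$. Near a zero of $u_\mu$ we would have $h=0$ and $-\Delta u_\mu+Cu_\mu\ge0$. By the strong maximum principle the zero set of $u_\mu$ is open. It is also closed, so it is empty. Finally $u_0\ge u_\mu>0$, and $u_0$ does not depend on $h$.
\end{proof}

Part \pt{ii} contains \cite[Theorem 6.1]{GiT}. We define the {\em maximal harvesting rate}
$$\mu^*=\sup\{\mu\ge0:\mbox{(\ref{eq}) has a positive solution}\}.$$
By Theorem \ref{max}, $u_\mu$ is positive for all $0\le\mu<\mu^*$, and to prove that $h$ is sustainable it is enough to find a positive subsolution for some $\mu>0$.

\section{A related linear problem}\label{linear}

Assume \hyp\lambda{} and let $g$ be convex. Define
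$$P=-\Delta-\lambda a+W,\qquad W=b\,\frac{g(u_0)-g(u_0/2)}{u_0/2}\in L^\infty_\loc(\Omega).$$
By convexity $W\ge bg(u_0)/u_0$, and
\begin{equation}\label{Pu}
Pu_0=b\,[g(u_0)-2g(u_0/2)]\ge0 .
\end{equation}
Let $\Omega_n\Subset\Omega$ be an increasing exhaustion by open sets. By (\ref{picone}), $P$ is coercive on $H^1_0(\Omega_n)$, so it satisfies the weak maximum principle there. The solutions $z_n\in H_0^1(\Omega_n)$ of $Pz_n=h$ therefore increase to a function $z$ with values in $[0,\infty]$, independent of the exhaustion. This is the Green potential of $h$ for $P$. The maximum principle also gives
\begin{equation}\label{minimal}
0\le y\in\HH,\quad Py\ge h\quad\Longrightarrow\quad z\le y .
\end{equation}
We set
$$M=\sup_\Omega\frac z{u_0}\in(0,\infty].$$

\begin{Thm}\label{convex}
Assume \hyp\lambda{} and let $g$ be convex.
\begin{enumerate}
\item[\pt i] A nonnegative solution exists if and only if $\mu\le\mu^*$. For $0\le\mu<\mu^*$ we have $(1-\mu/\mu^*)u_0\le u_\mu\le u_0$.
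\item[\pt{ii}] The function $h$ is sustainable if and only if $M<\infty$, and
\begin{equation}\label{twosided}
\frac1{2M}\le\mu^*\le\frac2M .
\end{equation}
\item[\pt{iii}] With $Y=\{\varphi\in\DD(\Omega):\varphi\ge0,\ \int h\varphi=1\}$,
$$\mu^*=\inf_{\varphi\in Y}\int\max_{0\le s\le u_0(x)}\big[s(\Delta\varphi+\lambda a\varphi)-bg(s)\varphi\big]\,dx .$$
\end{enumerate}
\end{Thm}

\begin{Rem}\label{optimal}
Neither constant in (\ref{twosided}) can be improved, even for $\Omega=\R^N$. The examples are in the Appendix.
\end{Rem}

\begin{proof}[Proof of Theorem \ref{convex}]
\pt i For $0\le t<1$, convexity shows that $(1-t)u_0+tu_{\bar\mu}$ is a positive subsolution for $t\bar\mu$. So $\mu^*=\bar\mu$, and the bounds follow.

\pt{ii} Suppose $M<\infty$. By dominated convergence, $Pz=h$ in the sense of distributions. Let $\mu=1/(2M)$ and $u=u_0-\mu z$, so that $u_0/2\le u\le u_0$. On $[u_0/2,u_0]$ the graph of $g$ lies below its chord, whence $bg(u)\le bg(u_0)-\mu Wz$. Therefore
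$$-\Delta u-\lambda au=-bg(u_0)+\mu Wz-\mu h\le-bg(u)-\mu h .$$
By Lemma \ref{basic}, $u$ is a positive subsolution. Hence $\mu^*\ge1/(2M)$.

Conversely, let $u$ be a solution for some $\mu>0$. Write $u=tu_0$, where $0\le t(x)\le1$, and put $A=g(u_0)$, $B=g(u_0/2)$. Then $A\ge2B$, and (\ref{Pu}) gives
\begin{equation}\label{bracket}
P(2u_0-u)=\mu h+b\,\big[g(tu_0)+2A-4B-2t(A-B)\big].
\end{equation}
Where $t\ge1/2$ we have $g(tu_0)\ge2tB$, so the bracket is at least $2(1-t)(A-2B)$. Where $t\le1/2$ the graph of $g$ lies above the extended chord, so $g(tu_0)\ge A-2(1-t)(A-B)$ and the bracket is at least $A-2B$. Thus $P(2u_0-u)\ge\mu h$. By (\ref{minimal}), $\mu z\le2u_0$, that is, $\mu M\le2$.

\pt{iii} The set $X=\{u\in L^{2^*}(\Omega):0\le u\le u_0\}$ is convex and weakly compact, and $Y$ is convex. The function
$$\Phi(u,\varphi)=\int\big[u(\Delta\varphi+\lambda a\varphi)-bg(u)\varphi\big]$$
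is concave and weakly upper semicontinuous in $u\in X$, and linear in $\varphi$. Under these conditions the minimax theorem \cite{F} states that $\max_X\inf_Y\Phi=\inf_Y\max_X\Phi$. The right-hand side is the infimum in \pt{iii}, by pointwise maximization.

Now $\inf_Y\Phi(u,\cdot)\ge\mu$ if and only if $\Phi(u,\varphi)\ge\mu\int h\varphi$ for all $0\le\varphi\in\DD(\Omega)$. (If $\int h\varphi=0$, add a small multiple of an element of $Y$ and pass to the limit.) By Lemma \ref{basic}, this says that $u$ is a subsolution for $\mu$. Since all subsolutions lie in $X$, we get $\max_X\inf_Y\Phi=\bar\mu=\mu^*$.
\end{proof}

We now drop convexity. For $g$ and $\tilde g$ satisfying \hyp g, write $g\preceq\tilde g$ if for each $K>0$ there is $t\in(0,1]$ such that
$$g(ts)\le t\tilde g(s)\qquad\mbox{for }0\le s\le K.$$
We call $g$ and $\tilde g$ {\em comparable} if $g\preceq\tilde g$ and $\tilde g\preceq g$.

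The relation $g\preceq s^p$ means exactly that $g(s)=O(s^p)$ at zero, which is the hypothesis of \cite{GiT}. The relation $s^p\preceq g$ means that $g\ge c_Ks^p$ on each $[0,K]$. Also, if $g(s)/s^{1+\eps}$ is nondecreasing for some $\eps>0$, then $g$ is comparable to the convex function $\tilde g(s)=\int_0^sg(r)\,dr/r$. Indeed, $g(s/2)\le\tilde g(s)\le g(s)$, and $g(ts)\le(2t)^{1+\eps}g(s/2)$ for $t\le1/2$.

\begin{Thm}\label{main}
Let $\tilde g$ be a convex function satisfying \hyp g, and let $\widetilde M$ be the number $M$ formed with $\tilde g$. Consider the statements
\begin{enumerate}
\item[\pt A] there is $\mu_0>0$ such that\/ {\rm(\ref{eq})} has a positive solution for all $0\le\mu\le\mu_0$;
\item[\pt B] $\lambda_1<\lambda<\lambda_*$ and $\widetilde M<\infty$.
\end{enumerate}
If $g\preceq\tilde g$, then \pt B implies \pt A. If $\tilde g\preceq g$, then \pt A implies \pt B. In particular the two are equivalent when $g$ and $\tilde g$ are comparable.
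\end{Thm}

\begin{proof}
By Proposition \ref{range}, either statement implies \hyp\lambda. Subsolutions are bounded. So if $g_1\preceq g_2$ and $u$ is a subsolution for $(g_2,\mu)$, then
\begin{equation}\label{scale}
tu\mbox{ is a subsolution for }(g_1,t\mu)\mbox{ for some }t>0 .
\end{equation}
Both implications now follow from Theorems \ref{max} and \ref{convex}.
\end{proof}

\section{Positive solutions in $\R^N$}\label{whole}

Let $\Omega=\R^N$ and $\KK=\{f\ge0:\Gamma*f\le Cd\mbox{ for some }C\}$. The conclusion of \cite[Theorem 5.1]{GiT} is the following property.
\begin{enumerate}
\item[\pt P] There are $\mu_0,c>0$ such that, for all $0\le\mu\le\mu_0$, problem (\ref{eq}) has a solution with $u\ge cd$.
\end{enumerate}

\begin{Thm}\label{RN}
Assume \hyp\lambda{} and $g\preceq s^p$.
\begin{enumerate}
\item[\pt i] If $bd^p+h\le C_1ad+f$ for some $C_1>0$ and $f\in\KK$, then \pt P holds.
\item[\pt{ii}] Suppose $ad\in\KK$. Then $u_0\le Cd$, and every sustainable $h$ belongs to $\KK$. If also $s^p\preceq g$, then
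$$\mbox{\pt P}\quad\Longleftrightarrow\quad bd^p\in\KK\ \mbox{ and }\ h\in\KK .$$
\item[\pt{iii}] Suppose $s^p\preceq g$ and $h\le C_1ad+f$ with $f\in\KK$. Then \pt P holds if and only if $u_0\ge cd$.
\end{enumerate}
\end{Thm}

\begin{Rem}\label{contains}
A function $h$ as in (\ref{old}) belongs to $\KK$ (cf.\ \cite{AO}). Indeed, $\Gamma*h$ is bounded, and splitting the integral at $|x-y|=|x|/2$ gives
$$\Gamma*h(x)\le C|x|^{2-N}|h|_{L^1}+C|x|^{2-N/q}|h|_{L^q(|y|>|x|/2)}\le C|x|^{2-N}.$$
So \pt i contains \cite[Theorem 5.1]{GiT}. The same estimate shows that $(1+|x|)^{-N-\eps}\in\KK$. Hence \pt i admits $b\le C(1+|x|)^\gamma$ for every $\gamma<(N-2)\beta-2$, however fast $a$ decays. It also shows that $ad\in\KK$ if $a=O(|x|^{-2-\eps})$.
\end{Rem}

\begin{proof}[Proof of Theorem \ref{RN}]
\pt i For large $R$, the first eigenvalue $\lambda'$ in $\HH$ for the weight $a\chi_{B_R(0)}$ is smaller than $\lambda$. Let $\phi\ge0$ be a corresponding eigenfunction. It is bounded, as in Lemma \ref{basic}, and $\phi=\lambda'\,\Gamma*(a\chi_{B_R(0)}\phi)$. Therefore $\phi\asymp d$. Put $w=\Gamma*f$ and choose $\tau>0$ so small that
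$$\tau w\le\phi/2,\qquad\tau(\lambda w+C_1d)\le(\lambda-\lambda')\phi .$$
Then $\psi=\phi-\tau w$ satisfies $\psi\asymp d$ and
\begin{equation}\label{psi}
-\Delta\psi-\lambda a\psi\le-(\lambda-\lambda')a\phi+\tau\lambda aw-\tau f\le-\tau(C_1ad+f).
\end{equation}
For small $\eps>0$ we have $bg(\eps\psi)\le C\eps^pbd^p\le\eps\tau bd^p$. By (\ref{psi}) and Lemma \ref{basic}, $\eps\psi$ is a subsolution for $0\le\mu\le\eps\tau$. Theorem \ref{max} gives \pt P.

\pt{ii} Let $u$ be a solution. Testing with $\Gamma*\varphi$, where $0\le\varphi\in\DD(\R^N)$, we find
\begin{equation}\label{rep}
u+\Gamma*(bg(u)+\mu h)=\lambda\,\Gamma*(au).
\end{equation}
We use a theorem of Frazier, Nazarov and Verbitsky \cite[Theorem 1.1]{FNV}. For the kernel $\Gamma(x-y)$, evaluated at $y=0$, it reads as follows: if $\nu$ is a $\sigma$-finite measure and $Tv=\Gamma*(v\,d\nu)$ has norm less than one on $L^2(\nu)$, then
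$$\sum_{j\ge0}T^j\Gamma\le\Gamma\exp\big(C\,T\Gamma/\Gamma\big)\quad\mbox{in }\R^N\setminus\{0\}.$$
Take $d\nu=\lambda a\chi_{\{|x|>R\}}dx$. By the H\"older and Sobolev inequalities, the norms of $T$ on $L^2(\nu)$ and on $L^{2^*}(\R^N)$ are at most $C|a|_{L^{N/2}(|x|>R)}$. Fix $R\ge1$ making both less than one. Since $ad\in\KK$, we have $T\Gamma\le C\Gamma$, so the series is bounded by $C\Gamma$.

As $u$ is bounded, (\ref{rep}) gives $u\le C\Gamma+Tu$. We iterate this and use $T^nu\to0$ in $L^{2^*}$ to obtain $u\le C\Gamma$, and hence $u\le Cd$. Returning to (\ref{rep}), we conclude that $bg(u)+\mu h\in\KK$. So $h\in\KK$ if $\mu>0$. If $u\ge cd$ and $s^p\preceq g$, then $bd^p\le Cbg(u)$, so $bd^p\in\KK$. The reverse implication is \pt i.

\pt{iii} Necessity is clear. For sufficiency we may assume $g=s^p$, by (\ref{scale}). The function $\psi$ in (\ref{psi}) satisfies $\psi\le Cu_0$. So for small $\eps>0$ the function $u=\eps(u_0+\psi)$ satisfies
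$$-\Delta u-\lambda au\le-\eps bu_0^p-\eps\tau h\le-bu^p-\eps\tau h .$$
Again Theorem \ref{max} gives \pt P.
\end{proof}

\section{The case of a rapidly growing $b$}\label{fast}

When $bd^p\notin\KK$, property \pt P may fail while positive solutions still exist. We compare $b$ with a radial function $0\le b_0\in L^\infty_\loc([1,\infty))$, and put
$$m(r)=1+\int_1^rb_0(t)\,t^{N-1-(N-2)p}\,dt,\qquad k=m^{-1/\beta},\qquad\omega(r)=r^{2-N}k(r).$$
We assume
\begin{enumerate}
\item[\hyp m] $m(2r)\le Cm(r)$ for $r\ge1$.
\end{enumerate}
This holds whenever $b_0$ is a power of $r$.

For an open set $D\subset\Omega$ with $D\ne\R^N$, let $\rho={\rm dist}(\cdot,\partial D)$ and
$$h^\sharp(x)=\int_{|y-x|<\rho(x)/2}\frac{h(y)}{|x-y|^{N-2}}\,dy,\qquad x\in D.$$
In the next theorem $D=\R^N\setminus\{0\}$, so $\rho(x)=|x|$. Consider the condition
\begin{equation}\label{tail}
\int_{|y|>|x|}h(y)\,dy+|x|^{N-2}h^\sharp(x)\le Ck(|x|)\qquad\mbox{for large }|x|.
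\end{equation}

\begin{Thm}\label{thmfast}
Let $\Omega=\R^N$ and assume \hyp\lambda{} and \hyp m.
\begin{enumerate}
\item[\pt i] Suppose $g\preceq s^p$ and $b(x)\le Cb_0(|x|)$ for large $|x|$. If\/ {\rm(\ref{tail})} holds, then $h$ is sustainable, and $u_\mu(x)\ge c\,\omega(|x|)$ for small $\mu$ and large $|x|$.
\item[\pt{ii}] Suppose $s^p\preceq g$, $b(x)\ge cb_0(|x|)$ for large $|x|$, and $a=O(|x|^{-2-\eps})$ for some $\eps>0$. Then $u_0(x)\le C\omega(|x|)$ for large $|x|$, and every sustainable $h$ satisfies\/ {\rm(\ref{tail})}.
\end{enumerate}
\end{Thm}

The proof rests on three lemmas. They hold in every $\Omega$ under \hyp\lambda, and will be used again in Section \ref{bounded}.

\begin{Lem}\label{glue}
Let $g\preceq s^p$, and let $E\subset\Omega$ be compact and nonempty. Suppose $0\le\psi\in W^{2,q}_\loc(\Omega\setminus E)$ lies below a bounded element of $\HH$ and satisfies $\Delta\psi\ge c_0(b\psi^p+h)$ in $\Omega\setminus E$, with $c_0>0$. Then $h$ is sustainable, and for small $\mu$ we have $u_\mu\ge c\psi$ outside a compact subset of $\Omega$.
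\end{Lem}

\begin{proof}
By (\ref{scale}) we may take $g=c_0s^p$. Choose $\eta\in\DD(\Omega)$ with $0\le\eta\le1$ and $\eta=1$ near $E$. Set $\psi_1=(1-\eta)\psi$ and
$$F=\eta+\big(-\Delta\psi_1+bg(\psi_1)+c_0h\big)^+ .$$
Then $F\in L^q$ has compact support. By Theorem \ref{max}, for some $\nu>0$ there is a positive solution $w$ of (\ref{eq}) with $\mu h$ replaced by $\nu F$. By convexity, $u=(w+\nu\psi_1)/(1+\nu)$ satisfies
$$-\Delta u-\lambda au+bg(u)\le\frac{-\nu F+\nu(F-c_0h)}{1+\nu}=-\frac{c_0\nu}{1+\nu}\,h .$$
By Lemma \ref{basic} it is a positive subsolution.
\end{proof}

\begin{Lem}\label{local}
\pt i There is $w\in W^{2,q}_\loc(D)$ with $0\le w\le Ch^\sharp$ and
$$-\Delta w(x)\ge h(x)-C\rho(x)^{-N}\int_{|y-x|<\rho(x)/2}h(y)\,dy .$$
\pt{ii} If $u$ is a solution, $x\in D$ and $B=B_{3\rho(x)/4}(x)$, then
$$\mu h^\sharp(x)\le C\Big(1+\rho(x)^2\sup_Ba\Big)\sup_Bu .$$
\end{Lem}

\begin{proof}
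\pt i Take a smooth $\eta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1/6]$ and to $0$ on $[1/3,\infty)$. Set
$$w(x)=\int_D\Gamma(x-y)\,\eta\Big(\frac{|x-y|}{\rho(y)}\Big)h(y)\,dy .$$
The kernel vanishes unless $|x-y|<\rho(y)/3$. In that case $\frac34\rho(x)\le\rho(y)\le\frac32\rho(x)$ and $|x-y|<\rho(x)/2$. Applying $-\Delta_x$ to the kernel gives the Dirac mass at $y$ plus a function bounded by $C\rho(y)^{-N}$. The assertions follow.

\pt{ii} Let $G$ be the Green function of $B$ with pole $x$. Green's formula and $u(x)\ge0$ give $\mu\int_BGh\le\sup_Bu+\lambda\int_BGau$. Now use $\int_BG\le C\rho(x)^2$, and $G(y)\ge c|x-y|^{2-N}$ for $|x-y|<\rho(x)/2$.
\end{proof}

\begin{Lem}\label{compare}
Let $O\subset\Omega$ be open with $\lambda|a|_{L^{N/2}(O)}<S$, the Sobolev constant, and let $0\le b_1\in L^\infty_\loc(O)$. Suppose $0<y\in H^1_\loc(O)\cap C(O)$ and
$$-\Delta u_0\le\lambda au_0-b_1u_0^p,\qquad-\Delta y\ge\lambda ay-b_1y^p\quad\mbox{in }O.$$
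If $\{x\in O:u_0-y\ge\tau\}$ is compact for each $\tau>0$, then $u_0\le y$ in $O$.
\end{Lem}

\begin{proof}
Let $v=(u_0-y)^+\in L^{2^*}(O)$. Testing the difference of the inequalities with $(v-\tau)^+$ gives
$$S|(v-\tau)^+|_{L^{2^*}(O)}^2\le\lambda\int_Oav^2\le\lambda|a|_{L^{N/2}(O)}|v|^2_{L^{2^*}(O)}.$$
Letting $\tau\to0$ we get $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmfast}]
For $r=|x|>1$ define
$$U(r)=(N-2)\int_r^\infty k(t)\,t^{1-N}dt .$$
Since $k$ is nonincreasing and $k(2r)\ge ck(r)$, we have $c\,\omega\le U\le\omega$. Differentiation gives
\begin{equation}\label{U}
\Delta U=\frac{N-2}\beta\,b_0\,\omega^p\asymp b_0U^p,\qquad-U'\ge\frac{N-2}r\,U .
\end{equation}

\pt i We work in $\{|x|>R\}$ with $R$ large. By Lemma \ref{local} and (\ref{tail}), there is $w$ with $0\le w\le CU$ and $-\Delta w\ge h-\bar h$, where
$$\bar h(r)=Cr^{-N}\int_{r/2<|y|<2r}h(y)\,dy .$$
By Fubini's theorem, $\int_r^\infty\bar h(t)t^{N-1}dt\le C\int_{|y|>r/2}h\le Ck(r)$. Hence
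$$H(r)=\int_r^\infty s^{1-N}\int_s^\infty\bar h(t)\,t^{N-1}dt\,ds$$
satisfies $0\le H\le CU$ and $\Delta H=\bar h$. For large $K$, the function $\psi=KU+H-w$ obeys $U\le\psi\le CU\le Cd$. By (\ref{U}),
$$\Delta\psi\ge K\Delta U+h\ge c_0(b\psi^p+h).$$
Lemma \ref{glue} applies.

\pt{ii} Since $u_0$ is bounded, $-\Delta u_0\le\lambda au_0-c_1b_0u_0^p$ for large $r$, with $c_1>0$. Let $\alpha=\eps/2$ and $\xi=1-r^{-\alpha}$. By (\ref{U}),
\begin{align*}
-\Delta(U\xi)&=-\xi\Delta U-2U'\xi'-U\Delta\xi\\
&\ge-Cb_0U^p+\alpha(N-2+\alpha)r^{-2-\alpha}U .
\end{align*}
Fix $R$ so large that $\lambda|a|_{L^{N/2}(|x|>R)}<S$ and, for $r\ge R$, $\xi\ge1/2$ and $\lambda a\le\alpha(N-2+\alpha)r^{-2-\alpha}$. For large $K$, the function $y=KU\xi$ exceeds $u_0$ on $|x|=R$ and satisfies $-\Delta y\ge\lambda ay-c_1b_0y^p$ for $r>R$. As $u_0\to0$ at infinity, Lemma \ref{compare} gives $u_0\le y\le K\omega$ for $r>R$.

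Now let $u$ be a solution for some $\mu>0$, so that $u\le C\omega$ for $r>R$. Lemma \ref{local}\,\pt{ii} gives $h^\sharp(x)\le C\omega(|x|)$ for large $|x|$. Next, for $r>R$ and $r'>2r$, take a cutoff $0\le\zeta\le1$ supported in $r\le|y|\le2r'$, equal to $1$ on $2r\le|y|\le r'$, with $|\Delta\zeta|\le C|y|^{-2}$. Then
\begin{align*}
\mu\int h\zeta&\le\int u\Delta\zeta+\lambda\int au\zeta\\
&\le Ck(r)+Ck(r')+Ck(r)\int_{|y|>1}a|y|^{2-N}dy\le Ck(2r).
\end{align*}
Letting $r'\to\infty$ completes the proof of (\ref{tail}).
\end{proof}

\begin{Rem}
Let $g=s^p$, $a=O(|x|^{-2-\eps})$ and $b\asymp|x|^\gamma$ at infinity, and put $\gamma_0=(N-2)\beta-2$. According as $\gamma<\gamma_0$, $\gamma=\gamma_0$ or $\gamma>\gamma_0$, the function $\omega$ is of order
$$r^{2-N},\qquad r^{2-N}(\log r)^{-1/\beta},\qquad r^{-(\gamma+2)/\beta}.$$
For $\Delta u=u^p$ these three rates are due to V\'eron \cite{V}. By Theorem \ref{thmfast}, a function with $h\asymp|x|^{-\theta}$ at infinity is sustainable if and only if
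$$\theta>N\quad\mbox{and}\quad\theta\ge2+\frac{\gamma+2}\beta .$$
If $\gamma\ge\gamma_0$ and $1<\kappa<1+1/\beta$, then $h=(2+|x|)^{-N}\log^{-\kappa}(2+|x|)$ meets all the requirements on $h$ in \cite[Theorem 5.1]{GiT} but is not sustainable. So the range $\gamma<\gamma_0$ in Remark \ref{contains} is optimal even for existence alone.
\end{Rem}

\section{The case of a bounded domain}\label{bounded}

Let $\Omega$ be bounded and of class $C^2$. We define $h^\sharp$ with $D=\Omega$, so that $\rho=\delta$.

\begin{Thm}\label{thmbdd}
Assume \hyp\lambda. Let $\sigma>1$ and $\gamma=2+\beta\sigma$.
\begin{enumerate}
\item[\pt i] If $g\preceq s^p$, $b\le C\delta^{-\gamma}$ and $h^\sharp\le C\delta^\sigma$, then $h$ is sustainable, and $u_\mu\ge c\delta^\sigma$ for small $\mu$.
\item[\pt{ii}] If $s^p\preceq g$ and $b\ge c\delta^{-\gamma}$ near $\partial\Omega$, then $u_0\le C\delta^\sigma$, and every sustainable $h$ satisfies $h^\sharp\le C\delta^\sigma$.
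\end{enumerate}
\end{Thm}

\begin{proof}
\pt i Near $\partial\Omega$ the function $\delta$ is $C^2$ with bounded second derivatives \cite[Lemma 14.16]{GT}, and there
$$\Delta\delta^\sigma=\sigma(\sigma-1)\delta^{\sigma-2}+\sigma\delta^{\sigma-1}\Delta\delta\ge c\delta^{\sigma-2}.$$
The function $w$ of Lemma \ref{local} satisfies $0\le w\le C\delta^\sigma$ and $-\Delta w\ge h-C\delta^{-2}h^\sharp\ge h-C\delta^{\sigma-2}$. For large $K$, the function $\psi=K\delta^\sigma-w$ therefore satisfies $\psi\asymp\delta^\sigma$, and $\Delta\psi\ge\delta^{\sigma-2}+h$ near $\partial\Omega$. Since $b\psi^p\le C\delta^{\sigma-2}$ and $\psi\le C\delta\in\HH$, Lemma \ref{glue} applies.

\pt{ii} Let $x$ be close to $\partial\Omega$, and $r=\delta(x)/2\le1$. In $B_r(x)$ we have $-\Delta u_0\le\lambda au_0-c_1r^{-\gamma}u_0^p$. The Keller--Osserman barrier
$$y(x')=Kr^\sigma\big(1-|x'-x|^2/r^2\big)^{-2/\beta}$$
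satisfies $\Delta y+\lambda ay\le CK^{-\beta}r^{-\gamma}y^p$ in that ball. Fix $K$, independent of $x$, with $CK^{-\beta}\le c_1$. For small $r$, Lemma \ref{compare} gives $u_0(x)\le Kr^\sigma$. As $u_0$ is bounded, $u_0\le C\delta^\sigma$ in $\Omega$. The last assertion follows from Lemma \ref{local}\,\pt{ii}.
\end{proof}

\begin{Rem}
If $h\in L^q(\Omega)$ with $q>N$, then $h^\sharp\le C\delta^{2-N/q}$ by H\"older's inequality. So for $g\preceq s^p$ every such $h$ is sustainable as soon as
$$b\le C\delta^{-2-\beta(2-N/q)},$$
whereas \cite[Theorem 7.3]{GiT} requires $b\le Ca\,\delta^{-\beta}$. The new exponent is optimal. Indeed, let $g=s^p$ and $b=\delta^{-2-\beta\sigma}$ with $\sigma>2-N/q$. Take $x_0\in\partial\Omega$ and $2-\sigma<\kappa<N/q$. Then $h=|x-x_0|^{-\kappa}$ belongs to $L^q(\Omega)$, and $h^\sharp\ge c\delta^{2-\kappa}$ along the inner normal at $x_0$. By \pt{ii}, it is not sustainable.
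\end{Rem}

\section{A limit to further extensions}\label{limits}

One would like a linear criterion for every $g$ satisfying \hyp g. But the class of functions defined by a condition $\sup_x\int G(x,y)h(y)\,dy<\infty$, with $G\ge0$, is closed under addition. The next theorem therefore rules out such a criterion, for any choice of the kernel $G$.

\begin{Thm}
For $\Omega=\R^N$ there exist $a$, $b$, $g$, $\lambda$ satisfying the hypotheses of Section \ref{setup}, with $g(s)\le s^2$, and sustainable functions $h_1$, $h_2$ whose sum is not sustainable.
\end{Thm}

\begin{proof}
For $|x|>1$ we use the variable $t=|x|^{2-N}\in(0,1)$. If $u=U(t)$, then $\Delta u=JU''(t)$ with $J=(N-2)^2|x|^{2-2N}$. For $n\ge1$ let $t_n=2^{-3^n}$, so that $t_{n+1}=t_n^3$, and let $I_n=[t_n,t_n+t_n^3]$. Define
\begin{align*}
H_1&=\sum_{3\mid n}\frac{2^{-n}}{t_n-t_{n+1}}\,\chi_{(t_{n+1},t_n)},&H_2&=2,\\
U_1(t)&=t+\int_0^t(t-s)H_1(s)\,ds,&U_2(t)&=t^2 .
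\end{align*}
Then $U_i''=H_i$ and $1\le U_1'\le2$. Set
$$Z=\{0\}\cup\bigcup_n\big(U_1(I_n)\cup U_2(I_n)\big),\qquad g(s)={\rm dist}(s,Z)^2 .$$
As $Z$ is compact and contains $0$, the function $g$ satisfies \hyp g and $g\le s^2$. In the unit ball let $a=b=1$ and $h_i=0$. Outside it let
$$a=0,\qquad b=J\sum_nt_n^{-9}\chi_{I_n}(t),\qquad h_i=JH_i(t).$$
Note that $\lambda_*=\infty$.

Let $v_i=U_i(t)$ for $|x|\ge1$, and $v_i=U_i(1)+\frac{N-2}2U_i'(1)(1-|x|^2)$ for $|x|<1$. These are positive $C^1$ functions in $\HH$. Outside the unit ball, $bg(v_i)=0$ and $\Delta v_i=h_i$. Inside it, $v_i\ge1$ is bounded and $\Delta v_i$ is constant. So for a fixed large $\lambda>\lambda_1$, each $v_i$ is a subsolution for $h=h_i$ and $\mu=1$. Thus $h_1$ and $h_2$ are sustainable.

Suppose that (\ref{eq}) with $h=h_1+h_2$ has a solution for some $\mu>0$. The maximal solution is radial, because its rotations are solutions too. Write it as $U(t)$ for $|x|\ge1$. Then $U\ge0$, $U(0+)=0$ and
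$$U''=\sum_nt_n^{-9}\chi_{I_n}\,g(U)+\mu(H_1+2).$$
So $U$ is convex, $0\le U'\le L:=U'(1)$, and $\int_0^1U''\le L$. It follows that $\min_{I_n}g(U)\le Lt_n^6$, and hence ${\rm dist}(U(t_n),Z)\le Ct_n^3$.

One of $n+1$, $n+2$, $n+3$ is a multiple of $3$, so
$$Lt_n\ge U(t_n)\ge\mu\int_0^{t_n}(t_n-s)H_1(s)\,ds\ge\mu2^{-n-4}t_n .$$
On the other hand, $Z\setminus U_1(I_n)\subset[0,4t_n^2]\cup[t_n^{2/3},\infty)$. For large $n$, the point of $Z$ nearest to $U(t_n)$ therefore lies in $U_1(I_n)$, and
$$|U(t_n)-U_1(t_n)|\le Ct_n^3 .$$
If $n\equiv2\pmod3$, then $U_1$ is affine on $[t_{n+1},t_{n-1}]$. So the mean slopes of $U$ on $[t_{n+1},t_n]$ and on $[t_n,t_{n-1}]$ differ by at most $Ct_{n-1}^2$. Since $U''\ge2\mu$, they differ by at least $\mu(t_{n-1}-t_{n+1})$. This is impossible for large $n$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{kato}]
Let $0\le v\in\DD(D')$ and $\theta=\min\{(w-u)^+/\eps,1\}$. Test the inequality for $u$ with $(1-\theta)v$, test the one for $w$ with $\theta v$, and add. The term $\int_{D'}v\,\nabla(w-u)\cdot\nabla\theta$ is nonnegative. Dropping it leaves
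$$\int_{D'}\big((1-\theta)\nabla u+\theta\nabla w\big)\cdot\nabla v\le\int_{D'}\big((1-\theta)F_1+\theta F_2\big)v .$$
Now let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{basic}]
\pt i Let $F=bg(u)+\mu h\ge0$. By (\ref{weak}), $\int Fv\le C\|v\|$ for $0\le v\in\DD(\Omega)$. By density and Fatou's lemma, $\int F|v|\le C\|v\|$ for all $v\in\HH$. So every term in (\ref{weak}) is continuous in $v\in\HH$. Next, Lemma \ref{kato}, applied to the functions $0$ and $u$, gives $-\Delta u\le\lambda|a|_{L^\infty}u$ in $\R^N$. By \cite[Theorem 8.17]{GT}, $\sup_{B_1(x)}u\le C|u|_{L^{2^*}(B_2(x))}$ for all $x$. This gives the bound and the decay.

\pt{ii} The function $u$ is bounded and $-\Delta u\le\lambda aw\le C$. Caccioppoli's inequality for the mollifications of $u$ shows that $u\in H^1_\loc(\Omega)$. Take $\varphi_n\in\DD(\Omega)$ converging to $w$ in $\HH$ and a.e. Then $v_n=(u-w+\varphi_n)^+$ has compact support, and
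\begin{align*}
\|v_n\|^2&=\int\nabla u\cdot\nabla v_n-\int\nabla(w-\varphi_n)\cdot\nabla v_n\\
&\le\lambda\int awv_n+\|w-\varphi_n\|\,\|v_n\|\le C\|v_n\| .
\end{align*}
Since $v_n\to u$ a.e., it follows that $u\in\HH$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{range}]
\pt i A positive solution for $\mu>0$ satisfies $\|u\|^2\le\lambda\int au^2-\mu\int hu<\lambda\int au^2$.

\pt{ii} For $v\in\DD(\Omega)$, testing the equation with $v^2/u$ gives equality in (\ref{picone}); this is Picone's identity. By density, equality holds for all $v\in\HH$ with compact support. For general $v$, take $\varphi_n\in\DD(\Omega)$ converging to $|v|$ in $\HH$. Apply the identity to $\min\{|v|,\varphi_n^+\}$, which also converges to $|v|$, and use Fatou's lemma on the right-hand side. This proves (\ref{picone}).

Suppose $\lambda_*\le\lambda$. Then $\lambda_*$ is attained at some $v$ with $bv=0$. For this $v$ the left-hand side of (\ref{picone}) equals $\lambda_*-\lambda\le0$. So $v$ is a nonzero multiple of $u$, which contradicts $bv=0$.
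\end{proof}

\begin{proof}[Proof of Remark \ref{optimal}]
First let $g=s^2$ and $h=bu_0^2$. Then $P(2u_0)=h$, so $M\le2$. If $u$ is a solution, we test its equation with $u_0$ and the equation for $u_0$ with $u$, and obtain
$$\mu\int bu_0^3=\int bu_0\,u(u_0-u)\le\frac14\int bu_0^3 .$$
So $\mu^*\le1/4$, and the first inequality in (\ref{twosided}) is an equality.

For the second inequality let $\Omega=\R^N$ and $0<\eps<1/4$. Choose $r_1<1<r_2$ close to $1$, and a smooth function $u$ with $u=|x|^2$ for $|x|\le r_1$, $u=|x|^{2-N}$ for $|x|\ge r_2$, and $1-\eps\le u\le1$ on $E=\{r_1\le|x|\le r_2\}$. Let $a=\chi_E$, and take $\lambda>\lambda_1$ so large that $h:=\Delta u+\lambda au\ge0$. Let
$$g(s)=\big((s-1)^+\big)^2,\qquad b=\lambda(1+\eps)\eps^{-2}\chi_E .$$
Then $\lambda_*=\infty$ and $u$ is a solution for $\mu=1$. Hence $\mu^*\ge1$.

Since $f_0(\cdot,s)\le0$ for $s\ge1+\eps$, testing with $(u_0-1-\eps)^+$ gives $u_0\le1+\eps$. So $g(u)=g(u_0/2)=0$, and $t=u/u_0\ge1-2\eps$ on $E$. By (\ref{Pu}) and (\ref{bracket}),
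$$P(2u_0-u)=h+2(1-t)Pu_0\le h+4\eps Pu_0 .$$
The quadratic form of $P$ is positive definite on $\HH$, by (\ref{picone}) and because $Pu_0=bg(u_0)\not\equiv0$. (If $bg(u_0)$ vanished, (\ref{picone}) would give $\lambda\le\lambda_1$.) It is a compact perturbation of $\|\cdot\|^2$, so it is coercive. Hence $z\in\HH$, and the weak maximum principle gives $z\ge(2-4\eps)u_0-u$. As $u(0)=0$, we conclude that $\mu^*M\ge M\ge2-4\eps$.
\end{proof}

\end{document}
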